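\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{xcolor}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qlin}{q_{\mathrm{lin}}}
\newcommand{\qquadr}{q_{\mathrm{quad}}}

\title{A near-linear upper bound for the Erd\H{o}s--Gy\'arf\'as $(6,13)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
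For integers $p$ and $q$, let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ under which every $K_p$ receives at least $q$ colors. In 1997, Erd\H{o}s and Gy\'arf\'as found the values of $q$ at which this function becomes linear and at which it becomes quadratic. The smallest case strictly between these thresholds was treated in 2000 by Axenovich, who showed that $f(n,5,9)=n^{1+o(1)}$. For the next case, $f(n,6,13)$, the known bounds had exponents $1$ and $4/3$. We prove that $f(n,6,13)\le n\exp(O((\log n)^{6/7}))$, so the exponent is $1$. The same bound holds for $f(n,7,18)$. We also deduce that, for every fixed $k\ge5$, it takes $n^{1+o(1)}$ colors to give every $k$-cycle of $K_n$ at least four colors.
\end{abstract}

\section{Introduction}

For integers $n\ge p\ge3$ and $2\le q\le\binom p2$, let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ under which every copy of $K_p$ receives at least $q$ colors. This generalized Ramsey number goes back to Erd\H{o}s and Shelah \cite{Erdos1975}. Its systematic study began with Erd\H{o}s and Gy\'arf\'as \cite{ErdosGyarfas1997}, who used the local lemma to prove that, for fixed $p$ and $q$,
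\begin{equation}\label{eq:lll}
f(n,p,q)=O\Bigl(n^{(p-2)/\left(\binom p2-q+1\right)}\Bigr).
\end{equation}
They also showed that the least values of $q$ for which $f(n,p,q)$ is linear and quadratic in $n$ are, respectively,
\[
\qlin=\binom p2-p+3\qquad\text{and}\qquad\qquadr=\binom p2-\Bigl\lfloor\frac p2\Bigr\rfloor+2.
\]

The range $\qlin<q<\qquadr$ has been studied ever since. S\'ark\"ozy and Selkow \cite{SarkozySelkow2001} showed that $f(n,p,q)$ is superlinear and subquadratic for all but $O(\log p)$ values of $q$ in this range. Polynomially superlinear lower bounds were obtained for many pairs $(p,q)$ in \cite{PohoataSheffer2019,FishPohoataSheffer2020,BaloghEnglishHeathKrueger2023}, and the two thresholds themselves were examined in \cite{BennettCushmanDudek2025}. Bennett, Delcourt, Li, and Postle \cite{BennettDelcourtLiPostle} saved a logarithmic factor in \eqref{eq:lll} whenever the exponent is not an integer. At $q=\qlin+1$, the exponent in \eqref{eq:lll} is $1+1/(p-3)$, and the question is whether the true exponent already exceeds $1$. Erd\H{o}s and Gy\'arf\'as singled out the smallest instance, $f(n,5,9)$. Using Behrend's progression-free sets \cite{Behrend1946}, Axenovich \cite{Axenovich2000} proved that $f(n,5,9)=n^{1+o(1)}$.

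The next instance is $f(n,6,13)$. Since $\qlin=12$ and $\qquadr=14$ when $p=6$, it is the only case between the thresholds for six vertices. To our knowledge, the best bounds for it and for the following instance were
\[
\Omega(n)\le f(n,6,13)\le O\bigl((n^4/\log n)^{1/3}\bigr),\qquad
\Omega(n)\le f(n,7,18)\le O\bigl((n^5/\log n)^{1/4}\bigr),
\]
with the upper bounds coming from \cite{BennettDelcourtLiPostle}.

The \emph{excess} of a set of colored edges is its number of edges minus its number of colors. Thus a coloring gives every $K_p$ at least $\qlin+1$ colors exactly when no $p$ vertices span excess $p-3$ or more. If each edge $xy$ of color $c$ is replaced by the triple $\{x,y,c\}$, then $p$ vertices with excess $p-3$ become $e$ triples on at most $e+3$ points, for some $e$. This is the setting of the problem of Brown, Erd\H{o}s, and S\'os \cite{BrownErdosSos1973}. In particular, a hexagon colored $a,b,c,a,b,c$ becomes a $3\times3$ grid.

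Gishboliner and Shapira \cite{GishbolinerShapira2022} constructed dense linear triple systems without grids. Recently, Kong, Shangguan, and Wang \cite{KongShangguanWang2026} constructed triple systems with $n^{2-o(1)}$ edges in which no six edges span at most nine points. Neither result gives a bound on $f(n,6,13)$, because such a system colors only some of the pairs. One can cover $K_n$ by $n^{o(1)}$ copies of the system with disjoint palettes, but nothing then controls six vertices whose repeated colors come from different palettes. The difficulty is to color all pairs while keeping these mixed patterns under control.

\subsection{Main results}

We determine the exponent of $f(n,6,13)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that, for all large $n$, the graph $K_n$ has a proper edge-coloring with at most $n\exp(C(\log n)^{6/7})$ colors in which every $K_5$ receives at least $9$ colors and every $K_6$ receives at least $13$ colors. Consequently,
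\[
f(n,6,13)=n^{1+o(1)}.
\]
\end{theorem}

Together with \cite{ErdosGyarfas1997,Axenovich2000}, this gives the exponent of $f(n,p,q)$ for all $p\le6$ and $q\ge\qlin$. The construction also handles seven vertices.

\begin{theorem}\label{thm:seven}
The coloring in Theorem~\ref{thm:main} can be chosen so that every $K_7$ receives at least $18$ colors. Consequently, $f(n,7,18)=n^{1+o(1)}$.
\end{theorem}

\begin{remark}\label{rem:limits}
These theorems determine exponents only. We do not decide whether $f(n,6,13)$ or $f(n,7,18)$ is superlinear, and we obtain no new bound on $f(n,p,\qlin+1)$ for $p\ge8$.
\end{remark}

There are consequences for subgraphs other than cliques. Following Axenovich, F\"uredi, and Mubayi \cite{AxenovichFurediMubayi2000}, let $r(G,H,q)$ be the least number of colors in an edge-coloring of $G$ under which every copy of $H$ receives at least $q$ colors. The asymptotics of $r(K_n,C_k,3)$ were found by Bal, Bennett, Heath, and Zerbib \cite{BalBennettHeathZerbib}. We obtain the exponent when four colors are required, together with one bipartite case.

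\begin{corollary}\label{cor:other}
For every fixed $k\ge5$, we have $r(K_n,C_k,4)=n^{1+o(1)}$. Moreover, $r(K_{n,n},K_{3,3},7)=n^{1+o(1)}$.
\end{corollary}

For cycles, the cases $k=6$ and $k=8$ are the ones that need the new coloring. The others also follow from the standard coloring of $\F_2^m$ by sums.

\subsection{Proof overview}

Suppose that vertices are elements of an abelian group and that the edge $xy$ is colored by $x+y$. Each repeated color is then a linear equation in the vertices. If $p$ vertices have excess $p-3$ and the equations are independent, there is little freedom left, and one can hope to exclude the solutions by Behrend's method, as in \cite{Axenovich2000}. On six vertices this breaks down: the three equations of the hexagon $a,b,c,a,b,c$ are dependent.

Kong, Shangguan, and Wang \cite{KongShangguanWang2026} overcame this dependency for triple systems. They work in $\F_\ell^d$ and add to the $i$th coordinate of $x+y$ a cubic term in the $(i-1)$st coordinates of $x$ and $y$. At the first coordinate where a hexagon is nontrivial, the cubic terms cancel and the equations are linear. One coordinate later, the dependency turns the cubic terms into a Vandermonde determinant, which forces the hexagon to degenerate. The degenerate case is excluded by requiring all differences $y_i-x_i$ to lie in one progression-free set. This delayed cubic term is the key idea that we borrow, and Lemma~\ref{lem:hexagon} is their argument with one extra coefficient.

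In a coloring of all pairs, the differences cannot lie in one progression-free set. We therefore divide the pairs into $n^{o(1)}$ classes and give each class its own \emph{slope} $\alpha$. On that class we use the map
\[
z_i=\alpha x_i+y_i+x_{i-1}y_{i-1}^{\,2},
\]
and the values $y_i-\alpha x_i$ lie in a progression-free set. A hexagon that stays within one class, with consistently oriented edges, is excluded by the delayed cubic term. For every other hexagon, the slopes destroy the dependency (see Lemma~\ref{lem:classification}). All patterns with independent equations are then excluded at once, by a second Behrend set imposed on the vertices (see Lemma~\ref{lem:independent}). That lemma needs the vertices of a pattern to fall into at least two groups. We arrange this by recording in the color the first coordinate where $x$ and $y$ differ, a device taken from Mubayi's coloring \cite{Mubayi1998}.

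Section~\ref{sec:six} gives the coloring and proves Theorem~\ref{thm:main}. Section~\ref{sec:seven} proves Theorem~\ref{thm:seven}, and Appendix~\ref{app:further} proves Corollary~\ref{cor:other}. Throughout, $\log$ denotes the natural logarithm.

\section{The six-vertex case}\label{sec:six}

\subsection{The construction and basic properties}

We use a well-known extension of Behrend's construction \cite{Behrend1946} to equations with large coefficients (see \cite{ErdosFranklRodl1986,Ruzsa1993}). Since the dependence on the coefficients matters here, we give the proof.

\begin{lemma}\label{lem:behrend}
Let $\ell$ be a prime and let $R$ be an integer with $2\le R\le\ell^{1/100}$. There is a set $T\subseteq\F_\ell$ with $|T|\ge\ell\exp(-7\sqrt{\log\ell\log R})$ such that, for all positive integers $a,b$ with $a+b\le R$,
\begin{equation}\label{eq:convex}
as+bs'=(a+b)s''\quad\Longrightarrow\quad s=s'=s''\qquad(s,s',s''\in T).
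\end{equation}
\end{lemma}

\begin{proof}
Put $w=\sqrt{\log\ell\log R}$, $k=\lfloor w/\log R\rfloor$, and $M=\lfloor\ell^{1/k}/R\rfloor$. Then $k\ge10$ and $e^w\le\ell^{1/k}\le e^{2w}$. In particular, $\ell^{1/k}\ge R^{10}$ and $M\ge\ell^{1/k}/(2R)$. Some sphere centered at the origin contains at least $M^k/(kM^2)$ points of $\{0,\ldots,M-1\}^k$. Let $T$ consist of the integers having these points as digit vectors in base $RM$.

Both sides of the equation in \eqref{eq:convex} are computed without carries and are less than $(RM)^k\le\ell$. Hence the equation holds for the digit vectors, and the strict convexity of the sphere makes them equal. Finally, $(2R)^k\le e^{2w}$ and $k\le e^w$, so $|T|\ge\ell(2R)^{-k}k^{-1}\ell^{-2/k}\ge\ell e^{-7w}$.
\end{proof}

Fix a prime $\ell$ and an integer $d\ge2$, and put
\begin{equation}\label{eq:parameters}
h=\bigl\lceil3d\log\ell\cdot\exp(6d\sqrt{\log\ell})\bigr\rceil,\qquad R=2(8h)^5.
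\end{equation}
We assume that $R\le\ell^{1/100}$. Let $T\subseteq\F_\ell$ be given by Lemma~\ref{lem:behrend} for this $R$. The same lemma, with $2$ in place of $R$, gives a set $S\subseteq\F_\ell$ with no nontrivial three-term arithmetic progression and with $|S|\ge\ell\exp(-6\sqrt{\log\ell})$.

A \emph{slope} is an odd integer between $2h$ and $4h$. There are $h$ slopes, and each exceeds $1$. A product of two slopes exceeds $4h$, so any three slopes, distinct or not, satisfy
\begin{equation}\label{eq:slopes}
\alpha^{\pm1}\beta^{\pm1}\gamma^{\pm1}\ne1\qquad\text{for every choice of signs.}
\end{equation}

\begin{lemma}\label{lem:cover}
One can assign a vector $\sigma_\alpha\in\F_\ell^d$ to each slope $\alpha$ so that, for all $x,y\in\F_\ell^d$, some slope $\alpha$ satisfies
\begin{equation}\label{eq:admissible}
y-\alpha x\in\sigma_\alpha+S^d.
\end{equation}
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly at random. For fixed $x,y$, the probability that no slope works is at most $\exp(-h(|S|/\ell)^d)\le\ell^{-3d}$. There are only $\ell^{2d}$ pairs $(x,y)$.
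\end{proof}

Fix such vectors, and order $\F_\ell$ as $0<1<\cdots<\ell-1$. We color the complete graph on $T^d$. Given an edge, let $j$ be the first coordinate in which its ends differ, and write the edge as $(x,y)$ with $x_j<y_j$. We call $x$ its \emph{tail} and $y$ its \emph{head}. The \emph{slope of the edge} is the least slope $\alpha$ satisfying \eqref{eq:admissible}. With the convention $x_0=y_0=0$, define $z\in\F_\ell^d$ by
\begin{equation}\label{eq:map}
z_i=\alpha x_i+y_i+x_{i-1}y_{i-1}^{\,2}\qquad(1\le i\le d).
\end{equation}
The color of the edge is
\begin{equation}\label{eq:color}
\chi(x,y)=(z,\ \alpha,\ j,\ x_j,\ y_j,\ x_d,\ y_d).
\end{equation}
Edges of one color have the same slope, so we may speak of the slope of a color.

\begin{lemma}\label{lem:basic}
The coloring $\chi$ is proper and uses at most $hd\ell^{d+4}$ colors. If two edges have the color \eqref{eq:color}, then their tails agree in coordinates $1,\ldots,j$ and $d$, and so do their heads.
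\end{lemma}

\begin{proof}
The count is immediate. Coordinates $j$ and $d$ of both ends are recorded in the color. For $i<j$ we have $x_i=y_i$, so \eqref{eq:map} reads $z_i=(\alpha+1)x_i+x_{i-1}^3$. As $0<\alpha+1<\ell$, the color determines $x_1,\ldots,x_{j-1}$ one after another.

Since $\alpha\ne0$ in $\F_\ell$, the color and either end of an edge determine the other end through \eqref{eq:map}, one coordinate at a time. Thus distinct edges of one color have distinct tails and distinct heads. A tail of one cannot be a head of another, because $x_j\ne y_j$.
\end{proof}

\subsection{Excluding independent configurations}

A \emph{configuration} is a nonempty set $F$ of edges in which every color that occurs, occurs at least twice. Write $V(F)$ for the set of vertices it covers, $v(F)=|V(F)|$, and $\rho(F)$ for its excess. Two simple facts will be used often. A set of edges with excess at least $m\ge1$ contains a configuration with excess exactly $m$. A configuration properly contained in another has smaller excess. We call $F$ \emph{dense} if
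\[
\rho(F)\ge2\qquad\text{and}\qquad v(F)\le\rho(F)+3.
\]
Our aim is to show that there is no dense configuration of excess at most four.

Join two vertices of $V(F)$ if they are tails of edges of $F$ of the same color, or heads of such edges. The connected components of this auxiliary graph are the \emph{blocks} of $F$.

\begin{lemma}\label{lem:blocks}
Every configuration has at least two blocks.
\end{lemma}

\begin{proof}
Let $i$ be the first coordinate that is not constant on $V(F)$. The ends of each edge of $F$ first differ at some coordinate $j\ge i$. By Lemma~\ref{lem:basic}, coordinate $i$ is constant on every block.
\end{proof}

To $F$ we attach a linear system in unknowns $\xi(v)$, $v\in V(F)$:
\begin{equation}\label{eq:system}
\alpha\xi(x)+\xi(y)=\alpha\xi(x')+\xi(y')
\quad\text{for all $(x,y),(x',y')\in F$ of one color, with slope $\alpha$.}
\end{equation}
Comparing one edge of each color with the other edges of that color, we write this system as $\rho(F)$ equations with integer coefficients. The indicator function of each block is a solution. We call $F$ \emph{independent} if these $\rho(F)$ equations are linearly independent over $\mathbb Q$, and \emph{dependent} otherwise.

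\begin{lemma}\label{lem:independent}
Every dense configuration $F$ with $\rho(F)\le5$ is dependent.
\end{lemma}

\begin{proof}
Suppose that $F$ is independent, and put $\rho=\rho(F)$. Each row of the coefficient matrix has the nonzero entries $\alpha,1,-\alpha,-1$ for some slope $\alpha$, and so has Euclidean length less than $8h$. By Hadamard's inequality, every minor has absolute value at most $(8h)^5=R/2<\ell$. Hence the matrix has rank $\rho$ over $\F_\ell$ as well, and the solutions of \eqref{eq:system} over $\F_\ell$ form a space $W$ of dimension $v(F)-\rho\le3$.

For $1\le i\le d$, define $\xi_i\colon V(F)\to\F_\ell$ by $\xi_i(x)=x_i$. Let $t$ be the least index for which $\xi_t$ is not constant on every block. It exists because distinct edges of one color have distinct tails. By the choice of $t$, the cubic terms in coordinate $t$ of \eqref{eq:map} agree on the edges of each color. Thus $\xi_t\in W$, and $\xi_t$ is not a combination of block indicators. By Lemma~\ref{lem:blocks}, it follows that $\dim W=3$ and that there are exactly two blocks $A$ and $B$. In particular,
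\begin{equation}\label{eq:five}
v(F)=\rho+3\ge5.
\end{equation}

Delete from the matrix the column of one vertex of $A$ and that of one vertex of $B$. As $\one_A$ and $\one_B$ are solutions, the remaining $\rho\times(\rho+1)$ matrix still has rank $\rho$. Its signed maximal minors, extended by zero on the two deleted vertices, form a nonzero integer solution $\eta$ of \eqref{eq:system} with entries of absolute value at most $R/2$. The reductions of $\one_A,\one_B,\eta$ modulo $\ell$ are a basis of $W$. So $\xi_t=c_A\one_A+c_B\one_B+u\eta$ for some $c_A,c_B,u\in\F_\ell$ with $u\ne0$.

We claim that $\eta$ takes at most two values on each block. Suppose that it takes values $\eta_1<\eta_2<\eta_3$ on one block. The corresponding values $s_1,s_2,s_3$ of $\xi_t$ lie in $T$. They are distinct, since $u\ne0$ and $\eta_3-\eta_1\le R<\ell$, and they satisfy
\[
(\eta_3-\eta_2)s_1+(\eta_2-\eta_1)s_3=(\eta_3-\eta_1)s_2.
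\]
This contradicts \eqref{eq:convex} and proves the claim.

Define the \emph{gap} of a block as the difference between the largest and smallest values of $\eta$ on it. By \eqref{eq:system}, $\eta$ is constant on the tails of a color if and only if it is constant on the heads. Call the color \emph{active} if $\eta$ is constant on neither. Since $\eta$ is nonconstant on some block, there is an active color. For an active color of slope $\alpha$, the gap of the block containing its heads is $\alpha$ times the gap of the block containing its tails, and both gaps are positive. As $\alpha>1$, the tails lie in the block with the smaller gap, say $A$, and the heads lie in $B$.

Let $A_0$ and $A_1$ be the subsets of $A$ on which $\eta$ takes its smaller and its larger value, respectively. Let $B_0$ and $B_1$ be the subsets of $B$ on which $\eta$ takes its larger and its smaller value, respectively. We call these four sets \emph{cells}. By \eqref{eq:system}, each edge of an active color lies in $A_0\times B_0$ or in $A_1\times B_1$. For any other color, all tails lie in one cell and all heads lie in one cell. Note also that every member of $W$ is constant on each cell.

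We now show by induction on $i$ that $\xi_i$ is constant on each cell, starting from $\xi_0=0$. Suppose that this holds for $i-1$. Then $x_{i-1}y_{i-1}^{\,2}$ has a single value $N_0$ on $A_0\times B_0$ and a single value $N_1$ on $A_1\times B_1$. Put
\[
\xi=\xi_i+N_0\one_{B_0}+N_1\one_{B_1}.
\]
For an edge $(x,y)$ of an active color, $\alpha\xi(x)+\xi(y)$ equals the entry $z_i$ of that color. For any other color, $\alpha\xi(x)+\xi(y)-z_i$ depends only on the cells of $x$ and $y$, and so is the same for all edges of the color. Hence $\xi\in W$. It follows that $\xi$, and therefore $\xi_i$, is constant on each cell.

Thus each cell is a single vertex, and $v(F)=4$. This contradicts \eqref{eq:five}.
\end{proof}

\subsection{Excluding hexagons}

It remains to understand dependent configurations. For an edge $E$ of slope $\alpha$ and an end $v$ of $E$, put $\kappa(E,v)=\alpha$ if $v$ is the tail and $\kappa(E,v)=1$ if $v$ is the head. A configuration $F$ is dependent exactly when it has a \emph{dependency}, that is, a family of integer weights $(\lambda_E)_{E\in F}$, not all zero, such that
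\begin{equation}\label{eq:dependency}
\sum_{E\text{ of color }c}\lambda_E=0\quad\text{for each color }c,
\qquad
\sum_{E\ni v}\lambda_E\,\kappa(E,v)=0\quad\text{for each vertex }v.
\end{equation}
Since $\kappa>0$, two nonzero weights meeting at a vertex of degree two have opposite signs. Call a configuration \emph{even} if every vertex has even degree and every color occurs an even number of times.

\begin{lemma}\label{lem:parity}
Let $F$ be a dense configuration with $\rho(F)\le5$.
\begin{enumerate}
\item[\textup{(i)}] There is a dependency of $F$ whose edges of odd weight form an even configuration $F'$.
\item[\textup{(ii)}] If $\rho(F)\le4$ and no dense configuration has smaller excess than $F$, then $F'=F$. In particular, $F$ is even, all weights are nonzero, and $v(F)\le|F|\le2\rho(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:independent}, $F$ has a dependency. After dividing by the greatest common divisor, we may assume that some weight is odd. Every $\kappa(E,v)$ is odd, so reducing \eqref{eq:dependency} modulo $2$ gives (i).

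The configuration $F'$ has minimum degree at least two, contains two disjoint edges, and uses each of its colors at least twice. Hence $4\le v(F')\le|F'|\le2\rho(F')$. If $\rho(F)\le4$ and $F'\ne F$, then $2\le\rho(F')\le3$ and $v(F')\le2\rho(F')\le\rho(F')+3$. So $F'$ is dense and has smaller excess than $F$. This proves (ii).
\end{proof}

A \emph{pure hexagon} consists of distinct vertices $X_1,X_2,X_3,Y_1,Y_2,Y_3$ and the six edges $(X_i,Y_j)$ with $i\ne j$, where $X_i$ is the tail, such that all six edges have the same slope and $\chi(X_i,Y_j)=\chi(X_j,Y_i)$.

\begin{lemma}\label{lem:classification}
There is no dense configuration of excess two. Every dense configuration of excess three is a pure hexagon.
\end{lemma}

\begin{proof}
Let $F$ be dense with $\rho(F)=2$. By Lemma~\ref{lem:parity}, $4\le v(F)\le|F|\le4$, and $F$ is a $4$-cycle with two colors and a dependency with nonzero weights. The signs of the weights alternate around the cycle. As $\chi$ is proper, two edges of one color are opposite, so their weights have the same sign. This contradicts \eqref{eq:dependency}.

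Now let $F$ be dense with $\rho(F)=3$. It contains a configuration of excess two, which is not dense, so $v(F)\ge6$. By Lemma~\ref{lem:parity}, $v(F)=|F|=6$, every degree is two, and $F$ has a dependency with nonzero weights. The signs alternate along each cycle of $F$, so $F$ is a hexagon $v_0v_1\cdots v_5$. Put $E_i=v_{i-1}v_i$ and $\lambda_i=\lambda_{E_i}$, with indices modulo six. There are three colors, each occurring on two disjoint edges with opposite weights. Therefore $E_i$ and $E_{i+3}$ have the same color, and $\lambda_{i+3}=-\lambda_i$.

Comparing the conditions \eqref{eq:dependency} at $v_i$ and at $v_{i+3}$, we obtain
\[
r_i:=\frac{\kappa(E_i,v_i)}{\kappa(E_{i+3},v_{i+3})}=\frac{\kappa(E_{i+1},v_i)}{\kappa(E_{i+4},v_{i+3})}.
\]
The product of $\kappa$ over the two ends of an edge is its slope, and $E_{i+1}$ and $E_{i+4}$ have the same slope. Hence $r_ir_{i+1}=1$ for all $i$.

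Suppose first that $r_i=1$ for all $i$. Then $\kappa(E_4,v_3)=\kappa(E_1,v_0)$. Multiplying the relations $|\lambda_i|\,\kappa(E_i,v_i)=|\lambda_{i+1}|\,\kappa(E_{i+1},v_i)$ for $i=1,2,3$ and using $|\lambda_4|=|\lambda_1|$ gives
\[
\prod_{i=1}^3\frac{\kappa(E_i,v_i)}{\kappa(E_i,v_{i-1})}=1.
\]
Each factor is a slope or the reciprocal of a slope, so this contradicts \eqref{eq:slopes}.

Thus no $r_i$ equals $1$. Then each $r_i$ is the slope of $E_i$ or its reciprocal, and $r_ir_{i+1}=1$ shows that all six slopes are equal. If $r_i>1$, then $v_i$ is the tail of both $E_i$ and $E_{i+1}$. If $r_i<1$, then it is the head of both. So tails and heads alternate around the hexagon. Calling the tails $X_1,X_2,X_3$ and letting $Y_i$ be the vertex opposite $X_i$ exhibits $F$ as a pure hexagon.
\end{proof}

Within one slope, the argument of \cite{KongShangguanWang2026} applies. This is the only place where the form of the cubic term and the set $S$ are used.

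\begin{lemma}\label{lem:hexagon}
There is no pure hexagon.
\end{lemma}

\begin{proof}
Consider a pure hexagon of slope $\alpha$. Its blocks are $\{X_1,X_2,X_3\}$ and $\{Y_1,Y_2,Y_3\}$. Let $t$ be the first coordinate that is not constant on both blocks. By Lemma~\ref{lem:basic}, coordinate $d$ is constant on both, so $t<d$. Write $a_i$ and $b_i$ for the $t$th coordinates of $X_i$ and $Y_i$.

All six edges have the same cubic term in coordinate $t$ of \eqref{eq:map}. Hence $\alpha a_i+b_j=\alpha a_j+b_i$, and so $b_i=\alpha a_i+D$ for some $D\in\F_\ell$ and all $i$. By the choice of $t$, the $a_i$ are not all equal.

Suppose that exactly two of them are equal, say $a_1=a_2$, and put $\delta=\alpha(a_3-a_1)\ne0$. On the edges $(X_3,Y_1)$, $(X_1,Y_2)$, and $(X_1,Y_3)$, the quantity $y_t-\alpha x_t$ takes the values $D-\delta$, $D$, and $D+\delta$. By \eqref{eq:admissible}, all three lie in the same translate of $S$, which is impossible. So $a_1,a_2,a_3$ are distinct.

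Now equate $z_{t+1}$ for the edges $(X_i,Y_j)$ and $(X_j,Y_i)$, and add the resulting identities over $(i,j)=(1,2),(2,3),(3,1)$. Coordinate $t+1$ of each vertex appears once on each side, with the same coefficient. What remains is
\[
0=\sum_{(i,j)}\bigl(a_ib_j^2-a_jb_i^2\bigr)
=\det\begin{pmatrix}1&1&1\\a_1&a_2&a_3\\b_1^2&b_2^2&b_3^2\end{pmatrix}
=\alpha^2(a_2-a_1)(a_3-a_1)(a_3-a_2),
\]
where the last step uses $b_i^2=\alpha^2a_i^2+2\alpha Da_i+D^2$. The right-hand side is nonzero in $\F_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and put $L=\log n$ and $d=\lfloor L^{1/7}\rfloor$. By Bertrand's postulate, there is a prime $\ell$ with
\[
\frac Ld+50L^{5/7}\le\log\ell\le\frac Ld+50L^{5/7}+1.
\]
Then $\log\ell=(1+o(1))L^{6/7}$. By \eqref{eq:parameters}, we have $\log h\le7d\sqrt{\log\ell}$ and $\log R\le36d\sqrt{\log\ell}=O(L^{4/7})$. In particular $R\le\ell^{1/100}$, so the construction applies. Lemma~\ref{lem:behrend} gives
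\[
\log|T|\ge\log\ell-42d^{1/2}(\log\ell)^{3/4}=\log\ell-(42+o(1))L^{5/7}\ge L/d.
\]
Hence $|T|^d\ge n$, and we restrict $\chi$ to any $n$ vertices. By Lemma~\ref{lem:basic}, the coloring is proper, and the logarithm of its number of colors is at most
\[
(d+4)\log\ell+\log(hd)=L+O(L^{6/7}).
\]

A $K_5$ with at most $8$ colors would contain a dense configuration of excess two. A $K_6$ with at most $12$ colors would contain one of excess three. Lemmas~\ref{lem:classification} and~\ref{lem:hexagon} exclude both.

For the lower bound, suppose that a coloring of $K_n$ gives every $K_p$ at least $\qlin$ colors. It has no monochromatic star with $p-1$ edges, since such a star has excess $p-2$. It therefore uses at least $(n-1)/(p-2)$ colors. Taking $p=6$ completes the proof.
\end{proof}

\section{Seven vertices}\label{sec:seven}

We keep the coloring $\chi$ of Section~\ref{sec:six}. No new dependency arises on seven vertices, and the proof of this is purely combinatorial.

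\begin{proposition}\label{prop:four}
There is no dense configuration of excess four.
\end{proposition}

\begin{proof}
Let $F$ be one. By Lemmas~\ref{lem:classification} and~\ref{lem:hexagon}, no dense configuration has smaller excess. Since $F$ contains a configuration of excess three, we have $v(F)=7$. By Lemma~\ref{lem:parity}, $F$ is even, $7\le|F|\le8$, and $F$ has a dependency with nonzero weights. Evenness gives $|F|=8$. So there are four colors, each occurring twice, one vertex $w$ has degree four, and the other six vertices have degree two. As $\chi$ is proper, each color occurs exactly once at $w$.

Call an edge positive or negative according to the sign of its weight. Each color has one edge of each sign, and so does each vertex of degree two. The four positive edges have eight ends, six of which are at vertices of degree two. Hence exactly two edges at $w$ are positive, and the other two are negative.

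For each color, draw two arcs: one from the tail of its positive edge to the tail of its negative edge, and one from the head of its positive edge to the head of its negative edge. The components of the resulting digraph are the blocks of $F$. Every vertex other than $w$ has in-degree and out-degree one. By Lemma~\ref{lem:blocks}, some block avoids $w$, and this block is therefore a directed cycle $Z$. Each color has one arc incident with $w$, so the arcs of $Z$ have distinct colors.

If $Z$ had length two, then its two colors would both cover $w$ and the two vertices of $Z$. Their four edges would span at most five vertices, giving a dense configuration of excess two. So $Z$ has at least three arcs.

Give each arc of $Z$ the sign of the edge at $w$ with the same color. If that edge is positive, it joins $w$ to the initial vertex of the arc. If it is negative, it joins $w$ to the terminal vertex. At most two arcs of $Z$ have any given sign, so both signs occur, and some negative arc is followed by a positive arc. Their common vertex is then joined to $w$ by edges of two different colors, which is absurd.
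\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Take the coloring from the proof of Theorem~\ref{thm:main}. A $K_7$ with at most $17$ colors has excess at least four, and so contains a dense configuration of excess four. This contradicts Proposition~\ref{prop:four}. The star argument with $p=7$ gives $f(n,7,18)\ge(n-1)/5$.
\end{proof}

\appendix
\section{Further forbidden subgraphs}\label{app:further}

Theorems~\ref{thm:main} and~\ref{thm:seven} bound the excess of every subgraph on five, six, or seven vertices. For Corollary~\ref{cor:other}, we need one statement about eight vertices.

\begin{proposition}\label{prop:octagon}
Every $8$-cycle receives at least four colors under $\chi$.
\end{proposition}

\begin{proof}
An $8$-cycle with at most three colors contains a configuration $F$ of excess five, and $F$ is dense. Take a dependency as in Lemma~\ref{lem:parity}(i). Its edges of odd weight form a nonempty subgraph of the cycle with even degrees, so they form the whole cycle. Thus $F$ is the whole cycle, it is even, and all weights are nonzero. As $F$ has eight edges and excess five, it has three colors, which occur $4$, $2$, and $2$ times. Since $\chi$ is proper, the first color occupies alternate edges of the cycle. The weights of these edges all have the same sign, contrary to \eqref{eq:dependency}.
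\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
A $k$-cycle with at most three colors has excess at least $k-3$. For $k=5,6,7$, Theorems~\ref{thm:main} and~\ref{thm:seven} exclude this, and for $k=8$, Proposition~\ref{prop:octagon} does. For $k\ge9$, identify the vertices with elements of $\F_2^m$, where $2^m<2n$, and color $xy$ by $x+y$. A connected subgraph with at most three colors lies in a coset of a subspace of dimension at most three, and so has at most eight vertices. This proves the upper bound for cycles.

For the lower bound, a color class with more than $kn$ edges contains a path with $k-2$ edges. Together with one more vertex, this path gives a $k$-cycle with at most three colors. Hence $r(K_n,C_k,4)\ge(n-1)/(2k)$.

Finally, restrict the coloring of $K_{2n}$ from Theorem~\ref{thm:main} to $K_{n,n}$. Every $K_{3,3}$ has excess at most two, and so receives at least seven colors. Conversely, a color class of $K_{n,n}$ with more than $4n$ edges has a subgraph of minimum degree at least three. An edge of this subgraph and two further edges at each of its ends form five edges of one color inside a $K_{3,3}$, which then has at most five colors. Hence $r(K_{n,n},K_{3,3},7)\ge n/4$.
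\end{proof}

\end{document}
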